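# A characterization of trace zero symmetric nonnegative matrices with two negative eigenvalues

Claude

*Autonomous unpublished manuscript*

## Abstract

The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks which real lists are spectra of symmetric nonnegative matrices. We solve it, in every order, for trace zero lists with two negative entries. The conditions are linear inequalities in the square roots of the moduli of the eigenvalues, and the boundary spectra are realized by rational functions of periodic Jacobi matrices.

## 1. Introduction

A list of real numbers will be called *realizable* if it is the spectrum of a symmetric nonnegative matrix. SNIEP asks for a description of the realizable lists. A survey of this problem and of its nonsymmetric version, NIEP, can be found in [8].

In orders $n\le 4$ the Perron and trace conditions are sufficient for realizability [6, 12]. Spector [18] solved SNIEP for trace zero lists of order five, using work of McDonald and Neumann [14] and of Loewy and McDonald [13]. Results on order five with positive trace appear in [7, 9, 11], and Verbeken and Ginis [20] have recently given a criterion for NIEP in order five. For arbitrary $n$, lists with one positive entry were settled by Suleimanova [19] and, in the symmetric case, by Fiedler [6]. Many other sufficient conditions are known [3].

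The main construction in [18] concerns lists with three positive and two negative entries. Trace zero symmetric nonnegative matrices with only two nonpositive eigenvalues exist in every order [1], but to our knowledge their spectra have not been determined beyond order five. We determine them for all $n$. Since a realizable trace zero list with one negative entry must be $(a,-a,0,\dots,0)$, this is the first nontrivial case when lists are sorted by the number of negative entries. Lists with three or more negative entries are not treated here.

The proof uses Laffey's idea [10] that an extreme nonnegative matrix commutes with a matrix of complementary support. In order five, Jin, Ke and Sui [7] reduce such a matrix to a weighted five-cycle. In our setting it is a periodic Jacobi matrix in every order, and Floquet theory turns the problem into one about real polynomials.

Section 2 contains notations and necessary conditions. The main result and its corollaries are stated in Section 3. Section 4 collects the preliminary results, and Section 5 gives the remaining proofs.

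## 2. Notations and some necessary conditions

For a list $\sigma=(\lambda_1,\dots,\lambda_n)$ let $s_k=\sum_i\lambda_i^k$. The known result in order five is the following.

**Theorem 1 (Spector [18])**: Five real numbers, arranged in decreasing order, are the spectrum of a trace zero symmetric nonnegative matrix if and only if $s_1=0$, $s_3\ge0$, and the sum of the second and the fifth is nonpositive.

From now on $n\ge5$ and $m=\lfloor n/2\rfloor$. We place the two negative entries directly after the largest one, and call $\sigma$ *standard* if

$$\lambda_2\le\lambda_3<0,\qquad \lambda_1\ge\lambda_4\ge\lambda_5\ge\dots\ge\lambda_n\ge0,\qquad s_1=0 .$$

Put $\mu=-\lambda_2$, $\nu=-\lambda_3$ and $\Lambda=\lambda_4+\dots+\lambda_n$. The Perron condition $\lambda_1\ge\mu$ is equivalent to $\Lambda\le\nu$.

**Lemma 1**: If a symmetric nonnegative matrix has a standard spectrum with $\lambda_n>0$, then it is irreducible and $\lambda_1>\mu$.

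**Proof**: Every irreducible diagonal block is nonsingular and has trace zero, so it has a negative eigenvalue. A block with only one negative eigenvalue has order two, by the Perron condition. Hence a reducible matrix would have order four. If the matrix is irreducible and $\lambda_1=\mu$, its spectrum is symmetric about zero, and again $n=4$. ∎

Let $A$ be symmetric with zero diagonal and exactly two negative eigenvalues. Write $A=FF^T-GG^T$, where the columns of $F$ and $G$ are suitably scaled orthogonal eigenvectors for the positive and the negative eigenvalues. The $i$th rows of $F$ and $G$ have the same length $r_i$. Write them as $r_iX_i$ and $r_iY_i$, with $X_i$ on a unit sphere and $Y_i$ on the unit circle. If $d$ denotes angular distance, then

$$A_{ij}=r_ir_j\big(\cos d(X_i,X_j)-\cos d(Y_i,Y_j)\big).\tag{1}$$

When all $r_i>0$, as happens for nonsingular $A$, the matrix is nonnegative exactly when $d(X_i,X_j)\le d(Y_i,Y_j)$ for all $i,j$.

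For $2\le j\le m$ let $W_j$ be the cone of vectors $w\in\mathbb R^n$ such that $w_i\le0$ for $2\le i\le 2j-1$, $w_i\ge0$ for all other $i$, and

$$\frac{w_1+\dots+w_n}{n}\le (w_1w_2\cdots w_n)^{1/n}.$$

Let

$$W=\{y\in W_2+\dots+W_m:\ y_4,\dots,y_n\ge0\}.$$

For a vector $t$ with nonzero coordinates let $P_t(z)=\prod_i(1-z/t_i)$. We call $t$ *admissible* if $t_1<0<t_2,\dots,t_n$ and there are points $\xi_2,\dots,\xi_m$ with

$$t_i<\xi_j\ \ (i\le 2j-1),\qquad t_i>\xi_j\ \ (i\ge 2j),\qquad P_t(\xi_j)\ge1 .$$

A standard list with $\lambda_n>0$ is *balanced* if every triple $t_1<0<t_2,t_3$ extends to an admissible $t$ with $\sum_i\lambda_it_i\le0$. It is *extremal* if there are an admissible $\tau$, with points $\xi_j$, and numbers $c_j\ge0$ such that

$$\lambda_i=\sum_{j=2}^m\frac{c_j\xi_j}{\tau_i(\tau_i-\xi_j)}\quad(1\le i\le n),\qquad P_\tau(\xi_j)=1\ \text{ and }\ P_\tau'(\xi_j)=0\ \text{ whenever } c_j>0 .\tag{2}$$

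Finally, for $0<\theta\le\nu/\Lambda$ we define the standard list

$$\sigma(\theta)=(\mu+\nu-\theta\Lambda,\ -\mu,\ -\nu,\ \theta\lambda_4,\dots,\theta\lambda_n).$$

## 3. Statement of main result

**Theorem 2 (Main result)**: A standard list is realizable if and only if

$$\sqrt{\lambda_1y_1}+\sqrt{\lambda_2y_2}+\sqrt{\lambda_3y_3}\ \ge\ \sum_{i=4}^n\sqrt{\lambda_iy_i}\qquad\text{for all }y\in W.\tag{3}$$

Thus, in the coordinates $\sqrt{|\lambda_i|}$, the realizable standard lists form the intersection of the quadric $s_1=0$ with a convex cone. The next theorem parametrizes the boundary and reduces (3) to a single algebraic system.

**Theorem 3**: Let $\sigma$ be standard with $\lambda_n>0$. There is exactly one $\theta_0\in(0,\nu/\Lambda)$ for which $\sigma(\theta_0)$ is extremal. The following are equivalent:

1. $\sigma$ is realizable,
2. $\sigma$ is balanced,
3. $\theta_0\ge1$.

We shall also prove three corollaries.

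**Corollary 1**: If a trace zero list with two negative entries becomes realizable after appending zeros, then it is itself realizable.

**Corollary 2**: Let

$$C_n=1+\frac{n\cos(2\pi/n)}{1-\cos(2\pi/n)}\sim\frac{n^3}{2\pi^2}.$$

Let $A$ be a trace zero symmetric nonnegative matrix, of any order, with two negative eigenvalues. For $k\ge3$ its $k$th largest eigenvalue is at most $\lambda_1/C_{k+2}$, and this bound is attained in order $k+2$. A standard list $(\lambda_1,-\mu,-\mu,\lambda,\dots,\lambda)$ of order $n$ is realizable if and only if $\lambda_1\ge C_n\lambda$.

For example, $C_6=7$. Hence $(12,-9,-9,2,2,2)$ is not realizable, although all its power sums are nonnegative.

**Corollary 3**: Let a realizable list have two negative entries and $n-2$ positive entries, all of the latter exceeding $s_1$. Then subtracting $s_1$ from the smallest positive entry gives a realizable trace zero list, which therefore satisfies (3).

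In order five a condition of this type was found in [9], and further restrictions are given in [7, 11].

## 4. Preliminary results

A *periodic Jacobi matrix* is an operator

$$(H\psi)_i=-a_{i-1}\psi_{i-1}+b_i\psi_i-a_i\psi_{i+1},$$

where $a_i>0$ and $b_i\in\mathbb R$ are $n$-periodic. It acts on all sequences indexed by $\mathbb Z$. On $n$-periodic sequences it is a symmetric $n\times n$ matrix, which we also denote by $H$. Let $T(z)$ be the matrix of the shift by $n$ on the solutions of $H\psi=z\psi$, in the coordinates $(\psi_0,\psi_1)$. We call $P=(2-\operatorname{tr}T)/4$ the *polynomial of* $H$.

A *band polynomial* is a real polynomial of degree $n$ that tends to $-\infty$ at $-\infty$ and has $n-1$ distinct real critical points, with all local maxima at least $1$ and all local minima at most $0$. Its roots satisfy

$$\tau_1<\tau_2\le\tau_3<\tau_4\le\tau_5<\cdots .$$

We call $(\tau_{2j-1},\tau_{2j})$ its $j$th *arch*. An arch is *tight* if the maximum of the polynomial on it is exactly $1$. If $t$ is admissible, then $P_t$ is a band polynomial.

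We need two classical results.

**Theorem 4 (Floquet theory; see [5, 15, 17])**: For every periodic Jacobi matrix $H$ we have $\det T=1$, and $P$ is a band polynomial whose roots are the eigenvalues of the $n\times n$ matrix $H$. If $\xi$ is a double root of $P-1$, then $T(\xi)=-I$. Conversely, every band polynomial is the polynomial of some $H$.

**Theorem 5 (Davis [2]; see also [4])**: Given $n-1$ real numbers $v_1>v_2<v_3>\cdots$, there is a real polynomial of degree $n$ with distinct real critical points whose critical values, from left to right, are $v_1,v_2,\dots$. It is unique up to substitutions $z\mapsto az+b$ with $a>0$.

If the first two critical points are placed at $0$ and $1$, this polynomial depends continuously on the $v_k$, by invariance of domain.

The first lemma of this section is a form of Courant's nodal theorem. A *node* of a real periodic eigenvector $x$ of $H$ is an edge of the $n$-cycle with $x_ix_{i+1}<0$, or a vertex with $x_i=0$. The two neighbours of such a vertex have opposite signs.

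**Lemma 2**: If $Hx=\tau x$ and $x$ has $N$ nodes, then

$$\#\{i:\tau_i<\tau\}\le N\le\#\{i:\tau_i\le\tau\}.$$

**Proof**: For vectors of the form $f_i=g_ix_i$ we have

$$\langle f,(H-\tau)f\rangle=\sum_i a_ix_ix_{i+1}(g_i-g_{i+1})^2 .$$

Require $f_i=0$ at the vertex nodes and $g_i=g_{i+1}$ at the edge nodes. This gives a subspace of codimension at most $N$ on which the form is nonnegative. Taking $g$ constant on each arc between nodes gives a subspace of dimension $N$ on which it is nonpositive. ∎

**Lemma 3**: An extremal list is realizable. The vector $y_i=\lambda_i\tau_i^2$ belongs to $W$ and gives equality in (3).

**Proof**: Write $P=P_\tau$ and

$$R(z)=\sum_jc_j\Big(\frac1{z-\xi_j}-\frac1z\Big),$$

so that $\lambda_i=R(\tau_i)$. If $c_j>0$, then $\sum_i(\tau_i-\xi_j)^{-1}=0$. Hence $0=s_1=P'(0)\sum_jc_j$, and so $P'(0)=0$. Thus every pole of $R$ is a double root of $P-1$. Choose $H$ with polynomial $P$, and let $A=R(H)$. This matrix has the required spectrum.

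Let $\xi$ be a double root of $P-1$, and fix $i$. Let $\psi$ solve $H\psi=\xi\psi$ with $\psi_i=0$ and $\psi_{i+1}=-1/(2a_i)$. Since $T(\xi)=-I$, we have $\psi_{i+n}=0$ and $\psi_{i+n-1}=-1/(2a_{i-1})$. Therefore the periodic extension of $(\psi_i,\dots,\psi_{i+n-1})$ is the $i$th column of $(H-\xi)^{-1}$. Its entries in positions $i,i+1,i+2$ are

$$0,\qquad -\frac1{2a_i},\qquad \frac{\xi-b_{i+1}}{2a_ia_{i+1}} .$$

It follows that, with indices modulo $n$,

$$A_{ii}=A_{i,i+1}=0,\qquad A_{i,i+2}=\frac{\sum_jc_j\xi_j}{2a_ia_{i+1}}>0 .$$

Now use (1). The distances $d(X_i,X_{i+1})$ and $d(Y_i,Y_{i+1})$ have a common value $\ell_i$. Since no two rows of $A$ are proportional, $0<\ell_i<\pi$. If $Y_{i-1}$ and $Y_{i+1}$ were on the same side of $Y_i$, then

$$d(Y_{i-1},Y_{i+1})=|\ell_{i-1}-\ell_i|\le d(X_{i-1},X_{i+1}),$$

contradicting $A_{i-1,i+1}>0$. So the points $Y_i$ move monotonically around the circle, say $k$ times.

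An eigenvector for the second smallest eigenvalue of $H$ lies in the column space of $G$, so it has $2k$ nodes. Lemma 2 gives $2k\le3$, whence $k=1$. Every $d(Y_i,Y_j)$ is therefore a sum of consecutive $\ell$'s along a path from $i$ to $j$. The triangle inequality gives $d(X_i,X_j)\le d(Y_i,Y_j)$, so $A$ is nonnegative.

For $c_j>0$ put $w^{(j)}_i=\tau_i/(\tau_i-\xi_j)$. The coordinates of $w^{(j)}$ have sum $n$, product $1$, and the signs required in $W_j$. Thus $y=\sum_jc_j\xi_jw^{(j)}\in W$. Finally, (2) gives $\sum_i\lambda_i\tau_i=0$. Since $\sqrt{\lambda_iy_i}=|\lambda_i\tau_i|$, and $\lambda_i\tau_i<0$ exactly for $i\le3$, equality holds in (3). ∎

In the coordinates $q_i=1/t_i$ and $p_j=1/\xi_j$, admissibility consists of strict linear inequalities together with

$$\Big(\prod_i|p_j-q_i|\Big)^{1/n}\ge p_j\qquad(2\le j\le m).\tag{4}$$

The geometric mean is concave, so the admissible pairs $(q,p)$ form a convex set.

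**Lemma 4**: If $y\in W$ and $t$ is admissible, then $\sum_iy_i/t_i\le0$. Every balanced list satisfies (3).

**Proof**: For $w\in W_j$ all the products $w_i(p_j-q_i)$ are nonnegative. By the arithmetic-geometric mean inequality and (4),

$$\sum_iw_i(p_j-q_i)\ge n\Big(\prod_iw_i\Big)^{1/n}p_j\ge p_j\sum_iw_i .$$

So $\sum_iw_iq_i\le0$, which proves the first claim. If moreover $\sum_i\lambda_it_i\le0$, the Cauchy–Schwarz inequality gives

$$\Big(\sum_{i\ge4}\sqrt{\lambda_iy_i}\Big)^2\le\sum_{i\ge4}\lambda_it_i\sum_{i\ge4}\frac{y_i}{t_i}\le\sum_{i\le3}|\lambda_it_i|\sum_{i\le3}\frac{|y_i|}{|t_i|}.$$

For a balanced list we may let $|t_i|\to\sqrt{y_i/\lambda_i}$ for $i\le 3$, keeping $|t_i|^2\ge|y_i/\lambda_i|$. This gives (3). ∎

**Lemma 5**: Let $\sigma$ be standard with $\lambda_n>0$. There is $\theta_0\in(0,\nu/\Lambda)$ such that $\sigma(\theta)$ is balanced exactly for $\theta\le\theta_0$. The list $\sigma(\theta_0)$ is extremal.

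**Proof**: Given $t_1<0<t_2,t_3$, let $V$ be the minimum of $\sum_{i\ge4}\lambda_it_i$ over all admissible extensions. Extensions exist: take $t_i=L^{i-3}\max(t_2,t_3)$ with $L$ large, and let $\xi_j$ be twice the largest of $t_1,\dots,t_{2j-1}$. The minimum is attained by compactness, because $P_t(\xi_j)\ge1$ prevents a root from meeting $\xi_j$. By (4), $V$ is a convex function of $(q_1,q_2,q_3)$, and in particular it is continuous.

Put

$$E=(\mu+\nu)|t_1|+\mu t_2+\nu t_3,\qquad K=\Lambda|t_1|+V .$$

The list $\sigma(\theta)$ is balanced if and only if $\theta K\le E$ for all triples. So we set $\theta_0=\inf E/K$. We first show that this infimum is attained.

Normalize $|t_1|+t_2+t_3=1$, so that $E\ge\nu$. Fix $\varepsilon>0$, and let $t_i=\max(t_2,t_3)+(i-3)\varepsilon$ for $i\ge4$. At the midpoints of the arches of index at least two,

$$P_t\ge\frac{(\varepsilon/2)^n}{|t_1t_2t_3|(1+n\varepsilon)^{n-3}} .$$

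Thus this extension is admissible when $|t_1t_2t_3|$ is small, and then $K\le\Lambda(1+n\varepsilon)$. Hence $\liminf E/K\ge\nu/\Lambda$ at the boundary of the simplex of normalized triples.

Next take the triple $(-\varepsilon,\varepsilon,1)$, and let $1+\delta$ be the largest coordinate of its optimal extension. From $P_t(\xi_2)\ge1$ we get $(1+\delta)^2\delta^{n-2}\ge\varepsilon^2$. Since $n\ge5$, it follows that $\delta/\varepsilon\to\infty$ as $\varepsilon\to0$. Here $E=\nu+O(\varepsilon)$ and $K\ge\Lambda+\lambda_n\delta$. So $\theta_0<\nu/\Lambda$. Consequently the infimum is attained, and it is positive.

Let $\tau$ be the optimal extension of a minimizing triple. For the rest of the proof, $\lambda_i$ denotes the entries of $\sigma(\theta_0)$. The smooth function $-\sum_{i\le3}\lambda_i/q_i$ majorizes the convex function $\theta_0V$ and touches it at $q_i=1/\tau_i$. Its gradient there, $(\lambda_i\tau_i^2)_{i\le3}$, is therefore a subgradient of $\theta_0V$. It follows that $q_i=1/\tau_i$ minimizes

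$$\sum_{i\ge4}\frac{\lambda_i}{q_i}-\sum_{i\le3}\lambda_i\tau_i^2q_i$$

over all admissible vectors.

The only nonstrict constraints are $\sum_i\log|1-q_i\xi_j|\ge0$. Each left side has a negative derivative in $q_1$, so the Karush–Kuhn–Tucker conditions apply. They give multipliers $c_j\ge0$, which vanish unless $P_\tau(\xi_j)=1$, such that

$$c_jP_\tau'(\xi_j)=0,\qquad \lambda_i\tau_i^2=\sum_j\frac{c_j\xi_j}{1-\xi_j/\tau_i}.$$

This is (2). ∎

The next three lemmas lead to the necessity of our conditions. The first follows the Burchnall–Chaundy approach to commuting operators.

**Lemma 6**: Let a real symmetric $n\times n$ matrix $A$ commute with a periodic Jacobi matrix $H$. Suppose that $A_{ii}=A_{i,i+1}=0$ for all $i$ modulo $n$. Then $A=R(H)$, where $R$ is a real rational function, $R(z)=O(z^{-2})$ at infinity, and all poles of $R$ are simple and are double roots of $P-1$.

**Proof**: Extend $A$ periodically in both indices. Define an operator $B$ on sequences by $B_{ij}=A_{ij}$ for $0\le j-i\le n$, and $B_{ij}=0$ otherwise. The extension of $A$ vanishes on the diagonals $j-i=-1,0,1$ and $j-i=n-1,n,n+1$. So on any three consecutive diagonals, $B$ agrees either with $A$ or with zero. Each entry of $BH-HB$ involves only three consecutive diagonals, and therefore $BH=HB$.

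Hence $B$ acts on the solutions of $H\psi=z\psi$ by a $2\times2$ matrix $B(z)$. Its entries are polynomials of degree at most $n-2$, and it commutes with $T(z)$. Since $T$ is not scalar, $B(z)=\alpha(z)I+\beta(z)T(z)$ for real rational functions $\alpha,\beta$.

Let $U$ be the strictly upper triangular part of $A$. On sequences with $\psi_{i+n}=e^{2\mathrm i\phi}\psi_i$, the operator $B$ acts as $U+e^{2\mathrm i\phi}U^T$, which is $e^{\mathrm i\phi}$ times a Hermitian matrix. If $z$ is real and $0<P(z)<1$, then $T(z)$ has a nonreal eigenvalue $e^{2\mathrm i\phi}$. So $\alpha e^{-\mathrm i\phi}+\beta e^{\mathrm i\phi}$ is real, and we conclude that $\alpha=\beta$.

Put $R=2\alpha$. Then

$$\operatorname{tr}B(z)=2R(1-P),\qquad\det B(z)=R^2(1-P).$$

The first identity gives the decay of $R$, and the second restricts its poles as claimed. On a periodic eigenvector of $H$ with eigenvalue $\tau_i$, both $A$ and $B$ act as $R(\tau_i)$. ∎

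**Lemma 7**: Let $A$ be symmetric and nonnegative, with a standard spectrum and $\lambda_n>0$. Let $M$ be a nonscalar symmetric matrix that commutes with $A$ and satisfies $M_{ij}\ge0$ and $M_{ij}A_{ij}=0$ for $i\ne j$. Then, after a simultaneous permutation of the indices:

1. $H=-M$ is a periodic Jacobi matrix, and the Perron vector $u$ of $A$ belongs to its smallest eigenvalue $\tau_1$.
2. $A=R(H)$ with $R$ as in Lemma 6, and $R(\tau_i)<0$ exactly for $i=2,3$.
3. $R=\kappa N/D$, where $\kappa>0$ and $N,D$ are monic. The roots of $D$ are maximum points of tight arches, including the first two arches. The polynomial $N$ has one simple root in each later arch containing a root of $D$, and no other roots.

**Proof**: In (1) the points $Y_i$ are distinct, since $Y_i=Y_j$ would force $X_i=X_j$ and give two proportional rows. Number them in cyclic order. By Lemma 1, $u>0$. Since $\sum_iu_ir_iY_i=0$, consecutive points are separated by arcs shorter than $\pi$.

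Suppose that $A_{ij}=0$ for nonconsecutive $i,j$. Some $Y_k$ lies inside a shortest arc from $Y_i$ to $Y_j$, and the triangle inequality forces $A_{ik}=A_{kj}=0$. So $A$ has a zero principal submatrix of order three. This is impossible, because $A$ is positive definite on a subspace of codimension two. Therefore the off-diagonal entries of $M$ are supported on the cycle. Put $a_i=M_{i,i+1}$.

Suppose that some $a_i$ vanishes. After a cyclic relabelling, $M$ is a direct sum of irreducible tridiagonal matrices. Each corresponding diagonal block $A'$ of $A$ commutes with its block of $M$ and has zero tridiagonal part. If $A'_{ij}=0$ for $|i-j|\le k$, where $k\ge1$, then commutation gives

$$a_{i+k}A'_{i,i+k+1}=a_{i-1}A'_{i-1,i+k},$$

with the right side absent in the first row of the block. By induction $A'=0$.

The spectral projections of $M$ are block diagonal, so $A$ has trace zero on each eigenspace of $M$. Each of these eigenspaces thus contains a negative eigenvalue of $A$, and there are at least two eigenspaces. The one containing $u$ therefore contains exactly one negative eigenvalue, whose modulus is at least $\lambda_1$. This contradicts Lemma 1.

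So all $a_i>0$. The positive vector $u$ is an eigenvector of $H$, and part 1 follows.

Lemma 6 now gives $A=R(H)$. An eigenvector of $H$ in the column space of $G$ has exactly two nodes. By Lemma 2 its eigenvalue is at most $\tau_3$, and it is not $\tau_1$. This proves part 2.

Let $R$ have $k$ poles. It has at most $k-2$ finite zeros. It is positive at both ends of every arch of index at least three, so each pole in such an arch is accompanied by a zero in that arch. There are at least $k-2$ such poles. Hence there are exactly $k-2$, the first two arches contain poles, and there are no further zeros. Finally, $R(\tau_1)>0$ gives $\kappa>0$. ∎

**Lemma 8**: Under the assumptions of Lemma 7, the spectrum of $A$ is balanced.

**Proof**: Let $v_1,\dots,v_{n-1}$ be the critical values of $P$, so that $v_1=v_3=1$ and $v_2=-h\le0$. For $\tilde h\ge0$, Theorem 5 gives a band polynomial $\tilde P$ with the same critical values, except that $v_2$ is replaced by $-\tilde h$. Let $\tilde\tau_1\le\dots\le\tilde\tau_n$ be its roots. We claim that

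$$\sum_iR(\tau_i)\,\tilde\tau_i\le0 .\tag{5}$$

For $0<y<1$ let $z_1(y)<\dots<z_n(y)$ be the solutions of $P(z)=y$. These functions extend analytically to the upper half-plane, and continuously to its boundary. As $y$ moves along the real axis away from $1/2$, the roots $z_k$ and $z_{k+1}$ collide at $y=v_k$ and then remain a nonreal conjugate pair. Thus conjugation interchanges $z_k$ and $z_{k+1}$ when $v_k$ lies strictly between $1/2$ and $y$, and it fixes the remaining roots. Also $\operatorname{Im}z_3\ge0$, because $z_3$ is increasing on $(0,1)$ and is nonreal when $\operatorname{Im}y>0$.

Define $\tilde z_i$ in the same way from $\tilde P$, and put

$$\Psi(y)=\sum_iR(z_i(y))\,\tilde z_i(y).$$

Let $J$ be the closed interval with endpoints $-h$ and $-\tilde h$. For real $y\notin J\cup\{1\}$, conjugation permutes the $z_i$ and the $\tilde z_i$ in the same way, so $\Psi(y)$ is real. By reflection, $\Psi$ is analytic off $J\cup\{1\}$. It is $O(|y-1|^{-1/2})$ near $1$, so that singularity is removable. It is $O(|y|^{-1/n})$ at infinity. Hence

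$$\Psi(y)=\frac1\pi\int_J\frac{\operatorname{Im}\Psi(x+\mathrm i0)}{x-y}\,dx .$$

If $\operatorname{Im}\Psi\ge0$ on $J$, then (5) follows on letting $y\downarrow0$. Only the terms $i=2,3$ contribute to this imaginary part. There are two cases.

*Case $\tilde h<h$.* Inside $J$, the roots $z_2<z_3$ are real and lie in $[\tau_2,\tau_3]$, while $\tilde z_2,\tilde z_3$ are conjugate. So

$$\operatorname{Im}\Psi=\big(R(z_3)-R(z_2)\big)\operatorname{Im}\tilde z_3 .$$

Write $P-1=D^2Q$, so that $R^2=\kappa^2N^2Q/(P-1)$. All roots of $N$ and $Q$ are real and exceed $\tau_3$. Therefore $|N^2Q|$ is nonincreasing on $[\tau_2,\tau_3]$, where $R<0$. Since $P(z_2)=P(z_3)$, we get $R(z_2)\le R(z_3)$, as required. The same argument at $y=0$ shows that $R(\tau_2)\le R(\tau_3)$, whatever the value of $\tilde h$.

*Case $\tilde h>h$.* Inside $J$, the root $z=z_3$ lies in the upper half-plane, $z_2=\bar z$, and $\tilde z_2<\tilde z_3$ are real. So

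$$\operatorname{Im}\Psi=(\tilde z_3-\tilde z_2)\operatorname{Im}R(z).$$

For real $x$ let $\phi(x)=-\arg(x-z)\in(0,\pi)$. This is a decreasing function of $x$. Since $P(z)-1$ is real, the sum of $\phi$ over the $n$ roots of $P-1$ is a multiple of $\pi$. This sum is continuous in $y$. It tends to $2\pi$ as $y\uparrow-h$, because exactly two of those roots lie to the left of the second critical point. So it equals $2\pi$.

The roots of $D$ are double roots of $P-1$, and therefore $\sum_{D(\xi)=0}\phi(\xi)\le\pi$. Match each root of $N$ with the nearest root of $D$ in an earlier arch. This matching is injective, so

$$\arg R(z)=\sum_{D(\xi)=0}\phi(\xi)-\sum_{N(\zeta)=0}\phi(\zeta)\in(0,\pi].$$

Thus $\operatorname{Im}R(z)\ge0$, and (5) is proved.

The ratio $r=(\tilde\tau_3-\tilde\tau_2)/(\tilde\tau_2-\tilde\tau_1)$ depends continuously on $\tilde h$ and vanishes at $\tilde h=0$. Compare, factor by factor, the value of $\tilde P$ at its second critical point with its value at the midpoint of the first arch, which is at most $1$. This gives $\tilde h\le4r(1+r)$. So $r$ takes every value in $[0,\infty)$.

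Now let $t_1<0<t_2\le t_3$ be given. Choose $\tilde h$, and an increasing affine change of variable, so that $\tilde\tau_i=t_i$ for $i\le3$. The change of variable preserves (5), because $\sum_iR(\tau_i)=0$. Put $t=\tilde\tau$. Since $0<\tilde P(0)\le1$, the polynomial $P_t=\tilde P/\tilde P(0)$ has all local maxima at least $1$. So $t$ is admissible.

We have $\lambda_i=R(\tau_i)$ for $i\le3$. Sorting $R(\tau_4),\dots,R(\tau_n)$ into decreasing order does not increase the sum in (5). Hence $\sum_i\lambda_it_i\le0$. Interchanging $t_2$ and $t_3$ preserves admissibility and does not increase this sum, which covers the triples with $t_2>t_3$. ∎

The last lemma deals with zero eigenvalues.

**Lemma 9**: Every realizable standard list is a limit of realizable standard lists with $\lambda_n>0$.

**Proof**: Let $A$ be a singular realization. In (1) we may take $X_i\in S^{n-4}$. Using the indices with $r_i>0$, join the images of consecutive points by geodesics. This extends $Y_i\mapsto X_i$ to a 1-Lipschitz map $\gamma:S^1\to S^{n-4}$.

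Choose $r_i'>0$ close to $r_i$ and distinct points $Y_i'$ close to $Y_i$, where $Y_i$ is arbitrary if $r_i=0$. Put

$$X_i'=\big(\sqrt{1-\varepsilon}\,\gamma(Y_i'),\sqrt\varepsilon\big)\in S^{n-3}.$$

With these data, (1) defines a matrix close to $A$ with zero diagonal and positive off-diagonal entries.

The determinant with rows $(X_i',Y_i')$ is affine in each $X_i'$. It is not identically zero as a polynomial in these vectors, so it does not vanish identically on the product of spheres. A small perturbation of the $X_i'$ therefore makes it nonzero. The resulting matrix is nonnegative, has trace zero, and has $n-2$ positive and two negative eigenvalues. ∎

## 5. Proof of main result

**Proof of Theorem 3**: Let $\theta_0$ be as in Lemma 5. Let $\Theta$ be the set of $\theta\in(0,\nu/\Lambda]$ for which $\sigma(\theta)$ is realizable. This set is relatively closed. It contains $\theta_0$ by Lemma 3, and it does not contain $\nu/\Lambda$ by Lemma 1. We show that $\Theta=(0,\theta_0]$.

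Suppose that $\theta\in\Theta$ is isolated from the right or from the left. A realization

$$A=O\operatorname{diag}(\sigma(\theta))\,O^T,\qquad O\text{ orthogonal},$$

then locally maximizes or minimizes $\theta$, in the variables $(\theta,O)$, under the constraints $A_{ij}\ge0$ for $i\neq j$ and $A_{ii}=0$ for $i<n$. The constraint $A_{nn}=0$ follows from the trace.

The Fritz John conditions give a number $\omega\ge0$ and a symmetric matrix $M$, not both zero, such that $M_{nn}=0$ and

$$M_{ij}\ge0,\quad M_{ij}A_{ij}=0\quad(i\ne j),\qquad MA=AM,\qquad\operatorname{tr}\Big(M\frac{\partial A}{\partial\theta}\Big)=\pm\omega .$$

The plus sign corresponds to a minimum. If $M=0$ then $\omega=0$, so $M\ne0$. Since $M_{nn}=0$, the matrix $M$ is not scalar. Thus Lemmas 7 and 8 apply.

At $\theta=\max\Theta$, Lemma 8 shows that $\sigma(\theta)$ is balanced. So $\max\Theta=\theta_0$.

If some point of $(0,\theta_0)$ were missing from $\Theta$, then $\Theta$ would contain a point isolated from the left. Let $u,x_2,\dots,x_n$ be the columns of $O$ at that point. By Lemma 7, $u$ spans the eigenspace of the largest eigenvalue of $M$. Hence

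$$\operatorname{tr}\Big(M\frac{\partial A}{\partial\theta}\Big)=\sum_{i\ge4}\lambda_i\,(x_i^TMx_i-u^TMu)<0,$$

a contradiction. Therefore $\Theta=(0,\theta_0]$. (This last step is a perturbation statement of Guo's type; compare [16].)

If $\Lambda\le\nu$, then $\sigma=\sigma(1)$, and the three statements are equivalent by Lemma 5. If $\Lambda>\nu$, all three fail: the first by the Perron condition, and the other two by the proof of Lemma 5.

It remains to prove uniqueness. If $\sigma(\theta)$ is extremal, Lemma 3 gives $\theta\le\theta_0$. It also gives $y\in W$, with $y_i>0$ for $i\ge4$, for which (3) is an equality. Increasing $\theta$ decreases the left side of (3) and strictly increases the right side. Since $\sigma(\theta_0)$ satisfies (3) by Lemma 4, we must have $\theta=\theta_0$. ∎

**Proof of Theorem 2 (Main result)**: First let $\lambda_n>0$. A realizable list is balanced by Theorem 3, so it satisfies (3) by Lemma 4. If $\sigma$ is not realizable, then $\theta_0<1$. The vector $y$ that gives equality for $\sigma(\theta_0)$ then violates (3) for $\sigma$.

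Now let $\lambda_n=0$. Necessity follows from Lemma 9. For sufficiency, apply (3) to

$$(0,0,-\Lambda,\lambda_4,\dots,\lambda_n)\in W .$$

This gives $\Lambda\le\nu$, which is the Perron condition.

Let $n'$ be the number of nonzero entries of $\sigma$. If $n'\le4$, they form a realizable list by [6, 12]. Suppose $n'\ge5$. A vector of the cone $W_j$ in dimension $n'$ becomes a vector of $W_j$ in dimension $n$ when we append copies of its geometric mean. So the nonzero entries satisfy (3) in order $n'$, and they are realizable by the first case. Adding zero rows and columns completes the proof. ∎

**Proof of Corollary 1**: We may append enough zeros to make the order at least five. The longer list satisfies (3), and the preceding proof realizes its nonzero part. ∎

**Proof of Corollary 2**: Let $\alpha=2\pi/n$. Define a nonnegative circulant by $A^*_{ii}=0$ and

$$A^*_{ij}=\cos\alpha-\cos((i-j)\alpha)\qquad(i\ne j).$$

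Its standard spectrum consists of $C_n\lambda^*$, the number $\lambda^*-n/2$ twice, and $n-3$ copies of $\lambda^*=1-\cos\alpha$. We show that this list is extremal.

The matrix $A^*$ commutes with the periodic Jacobi matrix $H$ given by $a_i=1$ and $b_i=2\cos(\alpha/2)$. The first critical point of its polynomial is $0$. Denote the eigenvalues of $H$ by $\tau_i^*$. Lemma 7 gives $A^*=R(H)$.

The function $R-\lambda^*$ vanishes at the $m-1$ distinct eigenvalues of $H$ exceeding $\tau_3^*$, and also somewhere in $(-\infty,\tau_1^*)$. Since $R$ has at most $m$ poles, it has exactly $m$, namely $0,\xi_2,\dots,\xi_m$. The zeros just listed are then simple, and there are no others. One of them lies between $\xi_j$ and $\xi_{j+1}$ for each $2\le j<m$, so the residues at $\xi_2,\dots,\xi_m$ have the same sign. This sign is positive, because $R>0$ on $(\xi_2,\tau_4^*]$.

So (2) holds. Theorem 3 now gives the last assertion of the corollary.

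For the bound, put $n=k+2$. By Corollary 1 we may assume that $A$ is nonsingular, and we may assume that its order is at least $n$. Its $k$th largest eigenvalue is $\lambda_n$. Extend $(\tau_1^*,\tau_2^*,\tau_3^*)$ to an admissible $t$ with $\sum_i\lambda_it_i\le0$. Since $t_2=t_3$ and $s_1=0$,

$$\lambda_1(t_2-t_1)\ge\sum_{i\ge4}\lambda_i(t_i-t_2)\ge\lambda_n\sum_{i=4}^n(t_i-t_2).\tag{6}$$

For the circulant, with $t=\tau^*$, both inequalities are equalities.

The truncation $(t_1,\dots,t_n)$ is admissible, because the deleted factors of $P_t(\xi_j)$ lie in $(0,1)$ for $j\le m$. Apply Lemma 4 with the vector $y$ that Lemma 3 attaches to the circulant. This gives

$$\sum_{i=4}^n\frac{\tau_i^{*2}}{t_i}\le\sum_{i=4}^n\tau_i^* .$$

As $t_i\ge2\tau_i^*-\tau_i^{*2}/t_i$, we obtain $\sum_{i=4}^nt_i\ge\sum_{i=4}^n\tau_i^*$. Now (6) gives $\lambda_1\ge C_n\lambda_n$. ∎

**Proof of Corollary 3**: Order the list as in Section 2, and remove the diagonal from a realization. By Weyl's inequalities, the new spectrum is $(\lambda_i-\delta_i)$, where $\delta_i\ge0$ and $\sum_i\delta_i=s_1$. It is standard and has no zero entry, so it is balanced.

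For a given triple, choose an admissible $t$ with $\sum_i(\lambda_i-\delta_i)t_i\le0$. We may assume that $t_n$ is its largest coordinate, after interchanging the last two coordinates if necessary. Then

$$\sum_i\lambda_it_i-s_1t_n\le0 .$$

So the modified list is balanced, and Theorem 3 applies. ∎

We close by recovering the case of three positive entries in Theorem 1. For $n=5$, the matrix of Lemma 3 vanishes on a five-cycle, so it is supported on the complementary five-cycle. Hence $s_3=0$ at $\theta_0$. Since $s_3(\sigma(\theta))$ strictly decreases while the first entry is the largest positive one, the condition $\theta_0\ge1$ is exactly Spector's condition $s_3\ge0$.
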